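# Can any short-range interaction generate the X(5568)?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $X(5568)$ and $X(5616)$ cannot be S-wave $B_s^{(*)}\pi$ resonances of a short-range coupled-channel system with approximate U-spin symmetry, unless the partner system $\bar b\bar s ud$ has a deeply bound state. The interaction may have any strength and shape, and the closed channels may be molecular or compact. The criterion is optimal. For U-spin symmetric forces, the DØ pole needs a range above 2.3 fm if the partner is unbound, and a partner bound by more than 140 MeV if the range is 1 fm. Lattice QCD finds no such state. For vector exchange, the measured mass of the $B_{s0}^*(5700)$ can replace the lattice input. We also extend the known one-boson-exchange exclusion to resonances and to arbitrarily large cutoffs.

## I. Introduction

In 2016 the DØ Collaboration reported a peak in $B_s^0\pi^\pm$ with $M=5567.8\pm2.9^{+0.9}_{-1.9}$ MeV and $\Gamma=21.9\pm6.4^{+5.0}_{-2.5}$ MeV [1]. An S-wave decay gives $I(J^P)=1(0^+)$. If a soft photon was missed, the peak is instead a $1(1^+)$ state $X(5616)$ decaying to $B_s^*\pi$. LHCb, CMS, CDF and ATLAS did not confirm it [2]. Their searches limit the production rate, and whether hadronic forces could support such a pole is a separate question.

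Chen and Liu [3] solved a one-boson-exchange (OBE) model for cutoffs of 1–5 GeV and found no isovector $B^{(*)}\bar K$ bound state. Other difficulties of the molecular picture were pointed out in Ref. [4]. Albaladejo *et al.* [5] did reproduce the pole with the chiral $B_s\pi$–$B\bar K$ interaction, but needed a cutoff of 2.8 GeV. Lu, Ren and Geng [6] showed that this solution conflicts with unitarized amplitudes that describe the $D_{s0}^*(2317)$. Kang and Oller [7] found no P-wave solution. Each of these calculations uses a particular kernel. A lattice search by Lang, Mohler and Prelovsek [8] found no extra level, but covered only $J^P=0^+$.

It was also noticed that a *compact* $X(5568)$ would have a flavor partner $\bar b\bar sud$ of similar mass, stable against decay to $BK$ [9]. That argument does not cover a state generated with the help of the $B_s\pi$ channel. In passing to the partner, the threshold of this channel rises by 267 MeV and its reduced mass triples.

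Here we treat both changes exactly. We obtain the set of resonance poles compatible with a given binding energy of the partner, for all interactions of a given range. This turns the search for a resonance into a question about a ground state, which has been studied on the lattice for both $0^+$ and $1^+$ [10,11]. The method is related to Wigner's causality bound [12], which uses the range alone and does not forbid narrow resonances.

Section II derives the criterion and applies it to the $X(5568)$, and Sec. III treats the $X(5616)$. Section IV deals with meson exchange, including potentials of infinite range. Section V summarizes the results and their assumptions.

## II. The X(5568) cannot be an S-wave resonance unless its partner is deeply bound

### A. The two systems

Let $u(r)$, with $u(0)=0$, be the reduced S-wave function of $B_s^0\pi^+$. Let $\chi$ collect all closed channels, such as $B\bar K$, $B^*\bar K^*$, $B_s^*\rho$ and compact tetraquark states. We consider

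$$
\frac{-u''-k^2u}{2\mu}+V_{oo}u+V_{oc}\chi=0,\qquad V_{oc}^\dagger u+(H_c-E)\chi=0 . \tag{1}
$$

Because the pion is relativistic, we use Todorov's kinematics [13],

$$
\mu=\frac{E^2-m_{B_s}^2-m_\pi^2}{2E},\qquad k^2=\mu^2-\frac{m_{B_s}^2m_\pi^2}{E^2}. \tag{2}
$$

The derivation applies equally to the Schrödinger choice, with constant $\mu$ and $k^2=2\mu(E-E_{\rm th})$.

For $\Psi=(u,\chi)$, the dynamics is contained in the Hermitian, energy-independent form

$$
\mathcal V[\Psi]=\langle u,V_{oo}u\rangle+2\,{\rm Re}\langle u,V_{oc}\chi\rangle+\langle\chi,H_c\chi\rangle .
$$

We say that the interaction has range $R$ if $\mathcal V$ depends on $u$ only through its values on $[0,R]$. It may be nonlocal, and the forces among the closed channels may have any range.

A pole at $E=M-i\Gamma/2$ is a nonzero solution with normalizable $\chi$ and $u\propto e^{ikr}$ for $r\ge R$ [14]. Integration by parts turns Eq. (1) into

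$$
\mathcal T(v,u)+\mathcal V(\Phi,\Psi)-E\langle\psi,\chi\rangle=0\quad\text{for all }\Phi=(v,\psi), \tag{3}
$$

$$
\mathcal T(v,u)=\frac1{2\mu}\Big[\int_0^R(\bar v'u'-k^2\bar vu)\,dr-ik\,\bar v(R)u(R)\Big].
$$

Square brackets denote diagonal values, as in $\mathcal T[u]=\mathcal T(u,u)$.

The U-spin reflection $d\leftrightarrow s$ maps $B_s^0\pi^+$ to $B^0K^+$ and $B^+\bar K^0$ to $B^+K^0$. The $B^0K^+$ channel has threshold $\tilde E=5773.4$ MeV and reduced mass $\tilde\mu=451.5$ MeV. Suppose that the partner Hamiltonian, with interaction $\tilde{\mathcal V}$ of range $R$, has no state bound by more than $E_b\ge0$. Then

$$
\int_0^\infty\Big(\frac{|u'|^2}{2\tilde\mu}+E_b|u|^2\Big)dr+\tilde{\mathcal V}[u,\chi]\ \ge\ (\tilde E-E_b)\|\chi\|^2 . \tag{4}
$$

This also holds if the partner has relativistic kinetic energies, since $\sqrt{p^2+m^2}-m\le p^2/2m$.

Our flavor-symmetry hypothesis is

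$$
\mathcal V[u,\chi]\ \ge\ \tilde{\mathcal V}[\eta u,\chi]-\Delta\|\chi\|^2 . \tag{5}
$$

U-spin symmetric forces give equality with $\eta=1$ and $\Delta=0$. The factor $\eta>0$ lets the pion couple differently from the kaon, and $F_K/F_\pi\simeq1.2$ indicates its size. The constant $\Delta$ lets the closed channels lie lower than in the partner. Their threshold shifts are zero for $B^{(*)}\bar K^{(*)}$ and below 30 MeV for $B_s^{(*)}\rho$. Compact states contain one strange quark or antiquark in both systems.

Put $\kappa=\sqrt{2\tilde\mu E_b}$. Continue an arbitrary $u$ beyond $R$ as $u(R)e^{-\kappa(r-R)}$, taking a limit if $\kappa=0$, and insert $(\eta u,\chi)$ in Eq. (4). With Eq. (5) we obtain

$$
\mathcal V[\Psi]+\mathcal N[u]\ \ge\ E_c\|\chi\|^2,\qquad E_c=\tilde E-E_b-\Delta, \tag{6}
$$

$$
\mathcal N[u]=\frac{\eta^2}{2\tilde\mu}\Big[\int_0^R(|u'|^2+\kappa^2|u|^2)\,dr+\kappa|u(R)|^2\Big].
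$$

Inequality (6) is the only property of the interaction that we use.

### B. The pole criterion

Define a form that does not involve the interaction,

$$
\mathcal Q[\Psi]=\mathcal T[u]-\mathcal N[u]+(E_c-E)\|\chi\|^2 .
$$

For real $\tau$,

$$
{\rm Re}\{(1+i\tau)\mathcal Q[\Psi]\}=F_\tau[u]+(E_c-M-\tau\Gamma/2)\|\chi\|^2, \tag{7}
$$

$$
F_\tau[u]=c_1\int_0^R|u'|^2dr-c_2\int_0^R|u|^2dr+c_3|u(R)|^2 .
$$

With $w=(1+i\tau)/2\mu$, the coefficients are

$$
c_1={\rm Re}\,w-\frac{\eta^2}{2\tilde\mu},\qquad c_2={\rm Re}(wk^2)+\eta^2E_b,\qquad c_3={\rm Im}(wk)-\frac{\eta^2\kappa}{2\tilde\mu}. \tag{8}
$$

**Theorem 1.** Let $\Gamma>0$ and $\tau_0=2(E_c-M)/\Gamma$.

(a) If $F_\tau$ is positive definite for some $\tau\le\tau_0$, then no interaction of range $R$ obeying Eq. (6) has a pole at $E$. For $c_1,c_2>0$, $F_\tau$ is positive definite when

$$
R<R_\tau\equiv\sqrt{\frac{c_1}{c_2}}\left(\frac\pi2+\arctan\frac{c_3}{\sqrt{c_1c_2}}\right). \tag{9}
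$$

(b) Conversely, suppose that every $F_\tau$ with $\tau\le\tau_0$ takes a negative value, including the limiting form $F_{-\infty}={\rm Im}\,\mathcal T$. Then some interaction of range $R$ obeying Eqs. (4) and (5) has a pole at $E$. One closed state and a potential of rank two suffice.

*Proof of (a).* At a pole, Eq. (3) with $\Phi=\Psi$ gives

$$
\mathcal Q[\Psi]=-\big(\mathcal V[\Psi]+\mathcal N[u]-E_c\|\chi\|^2\big).
$$

By Eq. (6) this is real and not positive, so the left side of Eq. (7) is not positive. Both terms on its right side are nonnegative, and hence $u=0$. Then ${\rm Im}\,\mathcal Q=\Gamma\|\chi\|^2/2$ must vanish, so $\chi=0$ and there is no pole.

For $0<qR<\pi$, expanding the square and integrating by parts gives

$$
\int_0^R(|u'|^2-q^2|u|^2)\,dr=q\cot(qR)\,|u(R)|^2+\int_0^R|u'-q\cot(qr)\,u|^2dr . \tag{10}
$$

Take $q=\sqrt{c_2/c_1}$. Then $F_\tau$ is positive definite if $qR<\pi$ and $c_1q\cot qR+c_3>0$. These two conditions are Eq. (9).

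*Proof of (b).* Take $\chi\in\mathbb C$. By the Toeplitz–Hausdorff theorem, the values of $\mathcal Q$ form a convex cone in the complex plane. Suppose that this cone misses the open negative real axis. A line through the origin then separates the two sets, so

$$
\alpha\,{\rm Re}\,\mathcal Q-\beta\,{\rm Im}\,\mathcal Q\ge0
$$

for all $\Psi$, with $\alpha\ge0$ and $(\alpha,\beta)\neq(0,0)$.

If $\alpha>0$, put $\tau=\beta/\alpha$. Setting $u=0$ gives $\tau\le\tau_0$, and setting $\chi=0$ gives $F_\tau\ge0$. If $\alpha=0$, the same two choices give $\beta<0$ and ${\rm Im}\,\mathcal T\ge0$. Both cases contradict the hypothesis.

There is therefore a $\Psi=(u,\chi)$ with $\mathcal Q[\Psi]$ real and negative. It has $u\ne0$, because $\mathcal Q[0,\chi]$ is not real for $\chi\neq0$. For $\Phi=(v,\psi)$ define

$$
\mathcal V[\Phi]=E_c|\psi|^2-\frac{|\mathcal N(v,u)|^2}{\mathcal N[u]}+\frac{|\mathcal Q(\Phi,\Psi)|^2}{|\mathcal Q[\Psi]|}. \tag{11}
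$$

This form has range $R$ and obeys Eq. (6) by the Cauchy–Schwarz inequality. It also gives

$$
\mathcal V(\Phi,\Psi)=E_c\bar\psi\chi-\mathcal N(v,u)-\mathcal Q(\Phi,\Psi)=-\mathcal T(v,u)+E\bar\psi\chi,
$$

which is Eq. (3). Finally, define $\tilde{\mathcal V}$ by equality in Eq. (5). It obeys Eq. (4), since $\int_R^\infty(|v'|^2+\kappa^2|v|^2)dr\ge\kappa|v(R)|^2$. ∎

### C. Application to the DØ pole

We take $m_{B_s}=5366.9$ MeV, $m_\pi=139.6$ MeV and $E=(5567.8-10.95i)$ MeV. Equation (2) gives $\mu=(195.54-10.57i)$ MeV and $k=(142.25-14.77i)$ MeV. In MeV units,

$$
\begin{aligned}
c_1&=(2.5497-0.1378\,\tau-1.1075\,\eta^2)\times10^{-3},\\
c_2&=51.61+7.959\,\tau+\eta^2E_b,\\
c_3&=0.3647\,\tau-0.0181-\eta^2\sqrt{E_b/903.0}\,.
\end{aligned}
$$

**Table I.** The pole is excluded for $R<R_\tau$, provided that $\Delta\le\Delta_{\max}=\tilde E-E_b-M-\tau\Gamma/2$. The last two columns are rounded down.

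| $\eta$ | $E_b$ (MeV) | $\tau$ | $10^3c_1$ | $c_2$ | $c_3$ | $R_\tau$ (fm) | $\Delta_{\max}$ (MeV) |
|---|---|---|---|---|---|---|---|
| 1 | 0 | 1.5 | 1.236 | 63.5 | 0.529 | 2.30 | 189 |
| 1 | 80 | 2.5 | 1.098 | 151.5 | 0.596 | 1.34 | 98 |
| 1 | 140 | 2.5 | 1.098 | 211.5 | 0.500 | 1.06 | 38 |
| 1.2 | 0 | 1 | 0.817 | 59.6 | 0.347 | 1.88 | 194 |
| 1.2 | 50 | 2 | 0.679 | 139.5 | 0.372 | 1.06 | 133 |
| 0.5 | 80 | 2 | 1.997 | 87.5 | 0.637 | 2.41 | 103 |

For comparison, $1/m_{K^*}=0.22$ fm and $1/2m_\pi=0.71$ fm.

The first row is close to the exact limit. At $R=2.4$ fm, the states $u=\sin qr$, $\chi=0$ give $\mathcal Q=-0.059-0.025i$ for $q=210$ MeV and $\mathcal Q=-0.004+0.017i$ for $q=220$ MeV. By convexity $\mathcal Q$ takes a negative real value, and Eq. (11) then produces the pole. The critical range thus lies between 2.3 and 2.4 fm.

The exclusion is stable under changes of the input:

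- Schrödinger kinematics increases the first and third ranges to 2.89 and 1.55 fm.
- Raising $M$ and $\Gamma$ by about three standard deviations, to 5578 and 46 MeV, leaves $R_\tau=1.8$ fm for $\eta=1$, $E_b=0$ and $\tau=1$.
- An extra symmetry-breaking transition potential of range $R$, any shape and operator norm $v_0$ is bounded below by $-v_0^2\|u\|^2/\Delta_1-\Delta_1\|\chi\|^2$. It adds $v_0^2/\Delta_1$ to $c_2$ and $\Delta_1$ to $\Delta$. For $v_0=100$ MeV and $\Delta_1=150$ MeV, the first row still gives 1.5 fm.

The partner contains both $I=0$ and $I=1$. For $I=0$ and $J^P=0^+,1^+$, Hudspith *et al.* [10] found no deeply bound state, and Tripathy, Mathur and Padmanath [11] found no significant evidence of binding. For $I=1$ we rely on heavy-quark symmetry and the charm result, which is repulsive with $a_{D\bar K}=-0.20(1)$ fm [15]. A shallow state missed by these calculations is covered by the rows with $E_b>0$.

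With these inputs, the $X(5568)$ cannot be an S-wave pole of a short-range interaction, whether its closed-channel content is molecular, compact or mixed.

### D. Other masses and line shapes

The same inequality excludes a resonant phase over a wide interval. Let $E_b=0$, and let $E$ be real with $E_{\rm th}<E\le E_c$. Assume

$$
\eta^2\mu/\tilde\mu\le3/4,\qquad kR<\pi/2 . \tag{12}
$$

If the phase shift were $90^\circ$ modulo $180^\circ$, we would have $u=\cos kr$ for $r\ge R$. In Eq. (3), $ik$ is then replaced by $-k\tan kR$. Equation (6), followed by Eq. (10) with $q=2k$, gives

$$
0\ \ge\ \int_0^R\big(\tfrac14|u'|^2-k^2|u|^2\big)dr+k\tan(kR)\,|u(R)|^2\ \ge\ \frac k4(\cot kR+3\tan kR)\cos^2kR .
$$

The right side is positive, which is a contradiction.

For $\eta=1$, $R\le1$ fm and $\Delta\le50$ MeV, these conditions hold up to $E=5715$ MeV. The S-wave $B_s\pi$ phase therefore cannot pass through $90^\circ$ below that energy, however narrow the resonance.

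## III. The X(5616) is excluded in the same way

For $J^P=1^+$ the open channel is $B_s^*\pi$, and the partner threshold is $\tilde E=5818.4$ MeV. The light degrees of freedom carry angular momentum $1/2$ in the S wave and $3/2$ in the D wave. Heavy-quark spin symmetry therefore decouples the two waves, and Eq. (1) applies to the S wave.

The pole and the open threshold both move up by 48.5 MeV, while $\tilde E$ moves up by 45.0 MeV. The values of $\mu$, $k$ and $\tilde\mu$ change by less than 0.1%. The ranges in Table I change by less than 0.01 fm, and each $\Delta_{\max}$ falls by 3.5 MeV. The phase-shift statement holds up to 5764 MeV.

The lattice studies [10,11] include the $1^+$ partner. The $X(5616)$, which Ref. [8] did not address, is thus excluded under the same hypotheses.

## IV. Meson exchange cannot generate either state

### A. The constraint from the $B_{s0}^*(5700)$

For vector exchange, an experimental mass can replace the partner spectrum. The SU(3) coefficients [15] are zero for the two diagonal isovector potentials, 1 for the $B_s\pi$–$B\bar K$ transition, and $-2$ for isoscalar $B\bar K$. Accordingly, let $W\ge0$ be any positive operator of range $R$, and take

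$$
V_{oo}=0,\qquad V_{oc}=\zeta W,\qquad H_c=h,\qquad H^{I=0}_{B\bar K}=h-2W .
$$

Here $h$ is the free $B\bar K$ Hamiltonian, and the real factor $\zeta$ allows for SU(3) breaking.

LHCb has observed the $B_{s0}^*(5700)$ at $M_0=5698.9\pm1.5\pm0.6$ MeV [16], less than 80 MeV below the $B\bar K$ threshold. We adopt its assignment as the lightest isoscalar $0^+$ state in this sector. The variational principle then gives

$$
2W\le h-M_0 .
$$

This holds whatever $B_s\eta$ or $\bar bs$ components the state contains, because $h-2W$ is a diagonal block of the full isoscalar Hamiltonian. Positivity of $W$ gives

$$
2\zeta\,{\rm Re}\langle u,W\chi\rangle\ge-\tfrac12\zeta^2\langle u,Wu\rangle-2\langle\chi,W\chi\rangle .
$$

Apply $2W\le h-M_0$ to both terms, continuing $u$ beyond $R$ as in Sec. II A. The result is Eq. (6) with $\eta=|\zeta|/2$, $E_b=80$ MeV and $E_c=M_0$.

By Table I, the $X(5568)$ is excluded for $R<2.41$ fm when $\zeta=1$. It remains excluded for $R<1.34$ fm when the transition potential is doubled. Spin symmetry gives the same $W$ for $B^*\bar K$, so the conclusion carries over to the $X(5616)$.

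### B. Potentials of infinite range

Yukawa potentials have no strict range and need a separate argument. It combines complex scaling [17] with a Birman–Schwinger estimate, in the manner of Ref. [18]. Consider two channels in three dimensions,

$$
\frac{-\nabla^2-k_j^2}{2\mu_j}\phi_j+\sum_lV_{jl}\phi_l=0,\qquad V_{jl}(r)=V_{lj}(r)=\int_0^\infty e^{-tr^2}d\sigma_{jl}(t).
$$

Let $\hat V_{jl}$ be the same integral with $|d\sigma_{jl}|$, and assume that $\int_0^\infty r\hat V_{jl}\,dr$ is finite. Let $\lambda_{jl}$ be the smallest constant in $\int\hat V_{jl}|f|^2\le\lambda_{jl}\int|\nabla f|^2$. The inequality $|u(r)|^2\le r\int|u'|^2$, applied to each partial wave, gives the Bargmann bound [19]

$$
\lambda_{jl}\le\int_0^\infty r\hat V_{jl}\,dr. \tag{13}
$$

**Theorem 2.** Let $\nu$ be the largest eigenvalue of the matrix $n_{jl}=2\sqrt{|\mu_j\mu_l|}\,\lambda_{jl}$. A bound state requires $\nu\ge1$. A resonance in any partial wave, with $k_1=|k_1|e^{-i\theta}$, $0<\theta<\pi/4$, and channel 2 closed (${\rm Re}\,k_2^2<0$, ${\rm Im}\,k_2>0$), requires

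$$
\cos2\theta\le\nu . \tag{14}
$$

*Proof.* The potentials are analytic for $|\arg r|<\pi/4$. After the rotation $r\to re^{i\vartheta}$ with $\theta<\vartheta<\pi/4$, the resonance becomes a square-integrable solution of finite kinetic energy [17]. For a bound state take $\vartheta=0$.

Put $s=\sqrt{\cos2\vartheta}$. Then $|V_{jl}(re^{i\vartheta})|\le\hat V_{jl}(sr)$, and the constant belonging to $\hat V_{jl}(sr)$ is $\lambda_{jl}/s^2$. Each rotated Green function has modulus at most $1/(4\pi|\mathbf x-\mathbf y|)$. Hence

$$
|\phi_j|\le f_j\equiv2|\mu_j|(-\nabla^2)^{-1}\sum_l\hat V_{jl}(sr)|\phi_l| .
$$

The norms $\|\nabla f_j\|$ are finite because $\|\nabla|\phi_l|\|\le\|\nabla\phi_l\|$. The Cauchy–Schwarz inequality gives

$$
\|\nabla f_j\|^2\le2|\mu_j|\sum_l\int\hat V_{jl}(sr)f_jf_l\le\frac{2|\mu_j|}{s^2}\sum_l\lambda_{jl}\|\nabla f_j\|\,\|\nabla f_l\| .
$$

Divide by $|\mu_j|$ and sum over $j$. For the nonzero vector $x_j=\|\nabla f_j\|/\sqrt{|\mu_j|}$, this gives $s^2x^Tx\le x^Tnx$, so $s^2\le\nu$. For a resonance, let $\vartheta\to\theta$. ∎

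In Schrödinger kinematics, $\mu_1=136.1$ MeV, $\mu_2=454.7$ MeV and $\tan2\theta=\Gamma/[2(M-E_{\rm th})]$, with $E_{\rm th}=5506.5$ MeV.

*The OBE model of Ref. [3].* Its potentials are

$$
V_{11}=0,\qquad V_{12}=gY_{K^*},\qquad V_{22}=-2.61\,[\,0.971\,Y_\omega-3.425\,(Y_\rho-Y_\omega)\,],
$$

where $Y_m$ is the Fourier transform of $(\Lambda^2-m^2)^2/[(q^2+m^2)(q^2+\Lambda^2)^2]$. The coefficient printed there, $6.32(m_\pi+m_K)$, has the dimension of a mass. Restoring the normalization $1/\sqrt{m_\pi m_K}$ gives $g=15.3$, and we allow any $|g|\le15.3$.

For $\Lambda\ge m$, the momentum-space function and minus its $m^2$ derivative are completely monotone in $q^2$. Thus $Y_m$ and $Y_\rho-Y_\omega$ are positive superpositions of Gaussians. Moreover,

$$
4\pi\int_0^\infty rY_m\,dr=\frac1m-\frac3{2\Lambda}+\frac{m^2}{2\Lambda^3}.
$$

This is at most $1/m$, and the corresponding integral for $Y_\rho-Y_\omega$ is at most $1/m_\rho-1/m_\omega$. With $m_\rho,m_\omega,m_{K^*}=775.3,\ 782.7,\ 891.7$ MeV, Eq. (13) gives $n_{22}<0.243$ and $n_{12}<0.68$. Hence $\nu<0.813$.

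For every $\Lambda\ge m_{K^*}$ there is therefore no bound state, and every resonance between the two thresholds has

$$
\Gamma>1.4\,(M-E_{\rm th}). \tag{15}
$$

At the DØ mass this means $\Gamma>85$ MeV. Equation (15) also holds for $B_s^*\pi$–$B^*\bar K$. It extends the numerical result of Ref. [3] to unbounded cutoffs and to poles above the open threshold, where the DØ peak lies.

*Arbitrary couplings and form factors.* Let $V_{11}=V_{22}=0$ and $V_{12}=\zeta W$, with $W$ any positive superposition of Gaussians. This includes Yukawa exchange with monopole, dipole or Gaussian form factors.

The isoscalar $BK$ potential is $-W$. If it does not bind, then $2\tilde\mu\lambda_{12}\le|\zeta|$, and so $\nu\le|\zeta|\sqrt{|\mu_1\mu_2|}/\tilde\mu$. For $\zeta=1$ this gives $\nu\le0.552$, or

$$
\Gamma>3\,(M-E_{\rm th}) \tag{16}
$$

throughout the elastic region and in every partial wave.

With the kinematics of Eq. (2) in both channels, the DØ pole has $|\mu_1|=195.8$ MeV, $|\mu_2|=258.9$ MeV and $\cos2\theta=0.979$. It would require $|\zeta|>1.9$. Only $|\zeta|$ at the pole enters here, so $\zeta$ may depend on the energy, as it does for the chiral interaction.

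## V. Summary

We have determined, up to the boundary case, which S-wave $B_s^{(*)}\pi$ poles are compatible with a given interaction range and a given binding energy of the U-spin partner. The criterion does not depend on the shape or strength of the forces or on the nature of the closed channels. Together with lattice results for $\bar b\bar sud$, it excludes the $X(5568)$ and $X(5616)$ as molecular, compact or mixed states of a short-range interaction.

For vector exchange, the $B_{s0}^*(5700)$ mass gives the same conclusion without lattice input. For exchange potentials of infinite range, Eqs. (15) and (16) bound the width of any resonance in the elastic region from below.

These results hold within coupled-channel dynamics and are not derived from QCD itself. Sections II and III assume the flavor inequality (5), a finite range and no three-body channels, and they take the $I=1$ partner input from the charm sector. Very broad poles and peaks of kinematic origin are not excluded.
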